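# Sharp Spectral Thresholds for Phase Retrieval from Coded Diffraction Patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spectral initialization for phase retrieval from a fixed number $L$ of coded diffraction patterns. Ma, Dudeja, Xu, Maleki and Wang predicted that it has the same asymptotic performance as for a Haar sensing matrix. We prove this prediction away from the critical point, for uniform phase masks, every delocalized signal, and bounded, almost everywhere continuous preprocessing. For the preprocessing given by linearized message passing, the transition is governed by
$$\mathsf{SNR}=(L-1)\operatorname{Var}(V),$$
where $V$ is the posterior mean of an intensity given its observation. If $\mathsf{SNR}<1$, the top eigenvector is uninformative. If $\mathsf{SNR}>1$, a single outlier converges to $1$, and its eigenvector has an explicit positive overlap with the signal. In particular, three masks and one bit per measurement suffice for weak recovery. The proof uses a Hadamard-product description of outliers resembling the one that Yang, Sen and Lu developed for multi-view spiked matrices. We combine it with an eigenvalue counting identity that requires neither a Gaussian matrix nor rotational invariance.

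## 1. Introduction

Phase retrieval asks for a vector $x\in\mathbb C^n$ given the moduli of linear measurements. We normalize $\|x\|^2=n$, take $A\in\mathbb C^{m\times n}$ with $\delta=m/n>1$ fixed, and observe
$$Y_i=\mathcal Y(y_i,w_i),\qquad y_i=|z_i|^2,\qquad z=Ax. \tag{1}$$
The $w_i$ are independent standard real Gaussians, and the function $\mathcal Y$ describes noise and quantization. In the *coded diffraction* model,
$$A=\begin{pmatrix}\mathcal FD_1\\ \vdots\\ \mathcal FD_L\end{pmatrix},\qquad \delta=L. \tag{2}$$
Here $\mathcal F$ is the unitary Fourier matrix, and the masks $D_l$ are diagonal with independent entries uniform on the unit circle. Iterative algorithms commonly start from a top eigenvector of
$$M=A^*\operatorname{Diag}(T_1,\dots,T_m)A, \tag{3}$$
where $T_i$ is a function of $Y_i$.

The performance of this estimator is known exactly when $A$ is Gaussian [LL20, MM19] or a multiple of a Haar isometry [DBMM20]. Ma et al. [MDX+21] derived the Haar formulas heuristically and found numerically that they also describe (2). The proofs for invariant matrices do not apply to (2). That matrix contains only $O(n)$ random variables, and the weights $T_i$ depend on the same variables.

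We prove that the Haar formulas hold for (2). The transition parallels the one found by Yang, Sen and Lu [YSL26]. In their model, outliers of a linearized message passing matrix are governed by a Hadamard product of a Gram matrix with a resolvent, and the threshold is the top eigenvalue of a weighted Hadamard square. A trivial solution of the self-consistent equation then forces the outlier to lie at $1$. Here the $m$ measurements play the role of their views. The relevant Hadamard square is
$$S=(|N_{ij}|^2)_{i,j},\qquad N=AA^*-I,$$
and its top eigenvalue is $\delta-1$.

Two main ingredients are needed. We first show that the Hadamard products concentrate in operator norm. We then prove an identity that counts the eigenvalues near any point to the right of the bulk in terms of these products.

Section 2 states the results and Section 3 outlines the proof. Sections 4 and 5 treat the self-consistent equation and the bulk. Section 6 treats outliers, and Section 7 derives the explicit threshold.

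## 2. Main results

**Notation.** Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$. We write $\odot$ for the Hadamard product and $\|\cdot\|$ for the operator norm. The largest Euclidean norms of a row and of a column of $U$ are $\operatorname{row}(U)$ and $\operatorname{col}(U)$. We put $e=m^{-1/2}(1,\dots,1)^\top$, and $e_k$ denotes a coordinate vector.

For a function $\phi(y,w)$, let $\langle\phi\rangle$ be its mean when $y\sim\mathrm{Exp}(1)$ and $w\sim\mathcal N(0,1)$ are independent. Let $D(\phi)$ be the diagonal matrix with entries $\phi(y_i,w_i)$, and define $D(z\phi)$ and $D(\bar z\phi)$ likewise. Subscripts $y,w$ denote partial derivatives. We write $T_i=T(y_i,w_i)$, let $\nu$ be the law of $T(y,w)$, and set $\tau=\max\operatorname{supp}\nu$.

**Assumptions.** We work with a deterministic matrix and a signal with random phases. Proposition 3 converts the results to random masks and a fixed signal.

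- **(A1)** $A^*A=\delta I$ and $|A_{ij}|=n^{-1/2}$.
- **(A2)** The numbers $s_j=|x_j|^2$ are deterministic, sum to $n$, and are at most $(\log n)^C$. The phases of the $x_j$ are independent, uniform, and independent of $w$.
- **(A3)** Let $\Sigma=A\operatorname{Diag}(s)A^*$. For some fixed $c\in(0,1/2)$, each of
$$\max_{i,j}|N_{ij}|,\qquad \|N\odot\Sigma\|,\qquad \|N\odot\Sigma^\top-S\|,\qquad \lambda_2(S)$$
is at most $\varepsilon:=n^{-c}$.
- **(A4)** $T$ is bounded and almost everywhere continuous, $T\le\tau$ everywhere, and $\nu$ is not a point mass.

### 2.1 The linearized message passing matrix

For $\omega>\tau$, put
$$r=\frac1{\omega-T},\qquad g=\langle r\rangle,\qquad g_1=\langle yr\rangle,\qquad R=\frac rg-1,$$
$$Z(\omega)=\delta\omega-\frac{\delta-1}{g},\qquad F(\omega)=\frac{\delta}{g_1}-\frac{\delta-1}{g}.$$
The linearized message passing matrix is $ND(R)$. If $Mv=Z(\omega)v$, then $D(r)^{-1}Av$ is a fixed point of this matrix.

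By Cauchy–Schwarz, $1/g$ is strictly concave. Hence $Z$ is strictly convex. Both $Z$ and $F$ extend continuously to $\tau$ and tend to infinity with $\omega$. Let $\omega_+$ minimize $Z$ on $[\tau,\infty)$, and set
$$E_+=Z(\omega_+),\qquad F_+=F(\omega_+).$$
We have
$$Z'=\delta-(\delta-1)\frac{\langle r^2\rangle}{g^2},\qquad F'-Z'=\delta\Big(\frac{\langle yr^2\rangle}{g_1^2}-1\Big)\ge0. \tag{4}$$
Thus $F$ is strictly increasing on $(\omega_+,\infty)$, and it has a zero $\omega_*$ there exactly when $F_+<0$. In that case define
$$E_*=Z(\omega_*)>E_+,\qquad \rho=\frac{Z'(\omega_*)}{F'(\omega_*)}>0.$$

### 2.2 The bulk law and spectral phase transition

Let $v$ be a unit top eigenvector of $M$. All limits in this section are in probability.

**Theorem 1.** *Assume (A1)–(A4). The empirical spectral measure of $M$ converges weakly to the free convolution power $\nu^{\boxplus\delta}$, whose support has right endpoint $E_+$. Moreover, $\lambda_2(M)\to E_+$.*

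1. *If $F_+\ge0$, then $\lambda_1(M)\to E_+$. If $F_+>0$, then also $|x^*v|^2/n\to0$.*
2. *If $F_+<0$, then $\lambda_1(M)\to E_*$ and $|x^*v|^2/n\to\rho$.*

After a change of normalization, these are the Haar formulas of [MDX+21, DBMM20].

### 2.3 The optimal threshold and Fourier designs

In the scalar model $Y=\mathcal Y(y,w)$, define
$$V=\mathbb E[y\mid Y],\qquad \mathsf{SNR}=\lambda_1(S)\operatorname{Var}(V)=(\delta-1)\operatorname{Var}(V).$$

**Theorem 2.** *Assume (A1)–(A3). If $\mathsf{SNR}\le1$, no function $T$ of $Y$ satisfying (A4) produces an outlier to the right of the bulk.*

*Suppose now that $T=1-1/V$ satisfies (A4) and $\nu(\{\tau\})<1-1/\delta$.*

1. *If $\mathsf{SNR}<1$, then $|x^*v|^2/n\to0$.*
2. *If $\mathsf{SNR}>1$, then $E_+<1$ and $\lambda_1(M)\to1$. The limit of $|x^*v|^2/n$ is the unique $\rho\in(0,1)$ with*
$$\Big\langle\frac{V}{1-\rho+(1-1/\delta)\rho V}\Big\rangle=1. \tag{5}$$

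**Proposition 3.** *Let $x$ be deterministic, with $\|x\|^2=n$ and $\|x\|_\infty\le(\log n)^C$. Theorems 1 and 2 hold with (A1)–(A3) replaced by either of the following models.*

1. *$A$ is the matrix (2), with $L\ge2$ and $\mathcal F$ the Fourier matrix of any abelian group of order $n$.*
2. *$A/\sqrt\delta$ consists of $n$ columns of the cyclic $m\times m$ unitary Fourier matrix, sampled without replacement and multiplied by independent uniform phases.*

Some delocalization is necessary. If $x$ has one nonzero entry, all intensities are equal.

**Corollary 4.** *Consider (2) with noiseless intensities and $x$ as in Proposition 3. For $L=2$, no preprocessing satisfying (A4) produces an outlier to the right of the bulk. For $L\ge3$, the one-bit preprocessing $T=\mathbf 1\{y>1\}$ gives a positive limiting overlap.*

For $L=3$, this limit is $\rho\approx0.227$.

### 2.4 Related work

**Invariant designs.** Lu and Li [LL20], Mondelli and Montanari [MM19], and Luo, Alghamdi and Lu [LAL19] analyzed and optimized (3) for Gaussian matrices. Dudeja et al. [DBMM20] treated Haar isometries. Maillard et al. [MLKZ20, MKLZ22] obtained the threshold, the preprocessing $1-1/V$ and the fixed location of the outlier by statistical physics arguments for invariant matrices. They also observed agreement with structured designs. Recent theorems cover orthogonally invariant designs [ZJVM26] and Gaussian multi-index models [KMP26]. The formulas above are therefore not new. Our contribution is their proof for Fourier designs.

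**Universality.** The closest rigorous result is that of Dudeja and Bakhshizadeh [DB22]. They prove universality of a fixed number of linearized message passing steps for subsampled Hadamard matrices and Gaussian signals. See also [DLS23, WZF24]. A fixed number of steps cannot exclude additional outliers, so these results do not identify the top eigenvector.

**Coded diffraction.** The guarantees of [CLS15a, CLS15b, GKK17] use a number of masks that grows as a power of $\log n$. They give exact recovery of arbitrary signals, which is a different goal. To our knowledge, the sharp behavior of (3) had not been proved for a bounded number of masks.

## 3. Proof outline

Until Section 6.4, we assume that $T$ is smooth on $[0,\infty)\times\mathbb R$ and constant outside a compact set.

**The bulk spectrum.** We express the resolvent of $M$ through $\Gamma=(I-ND(R))^{-1}N$. For a large spectral parameter, $R$ is small, and a contraction argument gives $\Sigma^\top\odot\Gamma\approx S$. Cauchy's formula transfers this estimate to polynomials in $M$. It yields the bulk law and shows that the spectral projection to the right of the bulk has small diagonal in the measurement coordinates.

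**Outliers.** These estimates do not yet exclude individual eigenvalues. We therefore integrate by parts in a trace localized near a point $E_0>E_+$. Every error is either negligible or a small multiple of the localized trace itself. The remaining term involves $S$. It vanishes unless $E_0=E_*$, and at $E_*$ it accounts for exactly one eigenvalue.

**Conventions.** Put $p=(\log n)^2$. We write $a\prec b$ if $a\le(\log n)^Cb$ for large $n$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-k})$ for every $k$. A random quantity is $o(1)$ if, for each $\eta>0$, its norm is at most $\eta$ w.o.p. A function of $(z,w)$ is *tame* if it and all its derivatives are bounded.

We use the standard inequalities
$$\|U\odot U'\|\le\operatorname{row}(U)\operatorname{col}(U'),\qquad \|\Sigma\odot U\|\le\|U\|. \tag{6}$$
The second holds for any positive semidefinite matrix with unit diagonal in place of $\Sigma$. The assumptions and the Schur product theorem give
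$$\|\Sigma\|\prec1,\qquad \operatorname{row}(S)\le C\varepsilon,\qquad Se=(\delta-1)e,\qquad \operatorname{spec}(S|_{e^\perp})\subset[-1,\varepsilon].$$

## 4. The self-consistent equation

Let $\mu=\nu^{\boxplus\delta}$, a compactly supported measure, and let $G_\mu(\zeta)=\int(\zeta-t)^{-1}\mu(dt)$. The subordination theorem [BB04] gives an analytic self-map $\omega$ of the upper half-plane with
$$Z(\omega(\zeta))=\zeta,\qquad g(\omega(\zeta))=G_\mu(\zeta).$$
In particular, $\delta\omega=\zeta+(\delta-1)/G_\mu$, so $\omega(\zeta)\sim\zeta$ at infinity. We regard $r,g,g_1,R$ as functions of $\zeta$. Set
$$\kappa=\frac{g_1}{g}-1=\langle yR\rangle=\langle yR_y\rangle.$$
Below, the point $E_*$ is omitted when it does not exist.

**Lemma 5.** *We have $\max\operatorname{supp}\mu=E_+$. There is $E_-<-\delta\|T\|_\infty$ such that, with $J=[E_-,E_+]$, the functions $r,1/g,\kappa$ are analytic off $J$. Outside any fixed neighborhood of $J\cup\{E_*\}$, the matrix $(I-\kappa S)^{-1}$ is analytic and uniformly bounded for large $n$. Its restriction to $e^\perp$ has no pole near $E_*$.*

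*Proof.* The inverse of $Z:(\omega_+,\infty)\to(E_+,\infty)$ is real analytic and agrees with $\omega$ near infinity. It therefore continues $\omega$ across $(E_+,\infty)$, and $\mu$ has no mass there. Reflection and a sufficiently negative choice of $E_-$ give analyticity off $J$.

Suppose $\max\operatorname{supp}\mu<E_+$. Then $\omega$ is analytic near $E_+$, with positive derivative. If $\omega_+>\tau$, this contradicts $Z'(\omega_+)=0$. If $\omega_+=\tau$, then $g=G_\mu\circ\omega^{-1}$ continues across $\tau$ with real values, contradicting $\tau\in\operatorname{supp}\nu$.

For real $t$, write
$$1-\kappa t=g_1F_t,\qquad F_t=\frac{1+t}{g_1}-\frac tg.$$
Then $F_{-1}=1/g$ and $F_{\delta-1}=F=\zeta+\delta(1/g_1-\omega)$. Since $g_1$ is the Cauchy transform of a probability measure evaluated at $\omega$, we have $\operatorname{Im}(1/g_1)\ge\operatorname{Im}\omega$ in the upper half-plane. Hence $\operatorname{Im}F_t>0$ there for $t=-1$ and $t=\delta-1$, and so for all $t$ in between.

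On $(E_+,\infty)$, we have $F_t>0$ for $t\in[-1,0]$, while $F_{\delta-1}$ vanishes only at $E_*$. Finally, $\kappa\to0$ at infinity. The remaining claims follow by compactness, after decreasing $E_-$ if necessary. ∎

Define $\mathcal G(\zeta)=A(\zeta-M)^{-1}A^*$. For large $|\zeta|$,
$$\mathcal G=D(r)+g^{-1}D(r)\Gamma D(r),\qquad \Gamma=(I-ND(R))^{-1}N. \tag{7}$$
To see this, put $H=D(r)^{-1}\mathcal G$. The identities $AA^*\mathcal G=\delta\mathcal G$ and $AA^*D(T)\mathcal G=\zeta\mathcal G-AA^*$ give
$$AA^*H=(\delta-1)\mathcal G/g+AA^*.$$
Since $D(R)H=\mathcal G/g-H$, it follows that $(I-ND(R))H=I+N$. Hence $(I-ND(R))(H-I)=ND(r)/g$, which is (7).

## 5. Proof of the bulk law

### 5.1 Concentration and integration by parts

Let $\partial_a$ range over the derivatives in $\operatorname{Re}z_k$, $\operatorname{Im}z_k$ and $w_k$. For a matrix-valued function $\Phi(z,w)$, set
$$\sigma(\Phi)^2=\Big\|\sum_a\partial_a\Phi(\partial_a\Phi)^*\Big\|+\Big\|\sum_a(\partial_a\Phi)^*\partial_a\Phi\Big\|.$$

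**Lemma 6.** *If $\Phi$ is smooth, has bounded derivatives and has dimensions at most $m$, then $\|\Phi-\mathbb E\Phi\|_{L^p}\prec\|\sigma(\Phi)\|_{L^p}$.*

*Proof.* Generate each phase from a standard Gaussian through its distribution function. Then $(z,w)$ is a function of a standard Gaussian vector, with Jacobian $\mathcal J$ satisfying $\|\mathcal J\|\prec1$. The Maurey–Pisier inequality [Pis86] states that
$$\|\Phi-\mathbb E\Phi\|_{L^p}\le\frac\pi2\Big\|\sum_a(\mathcal J\xi)_a\partial_a\Phi\Big\|_{L^p},$$
where $\xi$ is an independent standard Gaussian vector. By Jensen's inequality, we may replace $\mathcal J\xi$ by $\|\mathcal J\|$ times a standard Gaussian vector. The resulting matrix Gaussian series has conditional $L^p$ norm at most $C\|\mathcal J\|\sqrt{p+\log m}\,\sigma(\Phi)$ [Tro15, Theorem 4.1.1]. ∎

Since $\mathbb Ex_j=\mathbb Ex_j^2=0$, Taylor expansion at $x_j=0$ gives, in any norm,
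$$\big\|\mathbb E[x_j\Phi]-s_j\mathbb E[\partial_{\bar x_j}\Phi]\big\|\le Cs_j^{3/2}\,\mathbb E\sup_{|x_j|^2\le s_j}\|\nabla_{x_j}^2\Phi\|. \tag{8}$$
Suppose that $\Phi$ is $m\times m$ and $\|\nabla_{x_j}^2\Phi\|\le C/n$. Multiply (8) on either side by $\operatorname{Diag}(Ae_j)$, which has norm $n^{-1/2}$, and sum over $j$. Up to error matrices of norm $\prec n^{-1/2}$, we get
$$\mathbb E[z_i\Phi_{ik}]\approx\sum_l\Sigma_{il}\mathbb E[\partial_{\bar z_l}\Phi_{ik}],\qquad \mathbb E[\Phi_{ik}z_k]\approx\sum_l\Sigma_{kl}\mathbb E[\partial_{\bar z_l}\Phi_{ik}]. \tag{9}$$

Let $\phi$ be smooth and constant outside a compact set, with $\langle\phi\rangle=0$. Put $\phi_0(w)=\int_0^\infty\phi(t,w)e^{-t}dt$, and define its *Stein kernels* $\psi,\psi_0$ by
$$y\psi=e^y\int_y^\infty(\phi(t,w)-\phi_0(w))e^{-t}dt,\qquad \psi_0=e^{w^2/2}\int_w^\infty\phi_0(t)e^{-t^2/2}dt.$$
The function $y\psi$ vanishes at $y=0$ and for large $|w|$, and is independent of $y$ for large $y$. Thus $\bar z\psi$ is tame. The function $\psi_0$ is bounded. Differentiation and integration by parts give
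$$\phi=y\psi-(y\psi)_y+w\psi_0-\psi_0',\qquad \langle y\psi\rangle=\langle y\phi\rangle. \tag{10}$$

### 5.2 Estimates far from the spectrum

Put $K=\exp((\log n)^{1/4})$. Call $(\phi_1,\phi_2)$ *admissible* if both functions are smooth and bounded with bounded derivatives, $\bar z\phi_1$ is tame, and $\phi_2$ vanishes for large $y$. For such a pair, write $\Delta_1=D(\bar z\phi_1)$ and $\Delta_2=D(z\phi_2)$.

**Proposition 7.** *Uniformly on $|\zeta|=K$, the following quantities have $L^p$ norm $\prec\varepsilon$:*

1. *$\max_{i,j}|\Gamma_{ij}|$, $\ \|\Sigma\odot\Gamma\|$ and $\|\Sigma^\top\odot\Gamma-S\|$;*
2. *$\|SD(\chi)S-\langle\chi\rangle S^2\|$, for tame $\chi(y,w)$;*
3. *$\|S\Delta_1\Gamma\Delta_2S-\langle y\phi_1\rangle\langle y\phi_2\rangle S^3(I-\kappa S)^{-1}\|$, for admissible pairs.*

*The constants depend on the test functions only through derivative bounds and the support of $\phi_2$.*

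*Proof.* On the circle, $R$ and its derivatives are $O(1/K)$, and $\|\Gamma\|\le C$. A derivative at site $k$ is
$$\partial_a\Gamma=(\partial_aR_k)\,\Gamma e_ke_k^*\Gamma. \tag{11}$$

*Step 1. Fluctuations.* Let $\Lambda=\|\max_{i,j}|\Gamma_{ij}|\|_{L^p}$. By (11), $\sigma(\Gamma_{ij})\le CK^{-1}\max_{k,l}|\Gamma_{kl}|$. Since $m^{2/p}=O(1)$, Lemma 6 gives
$$\big\|\max_{i,j}|\Gamma_{ij}-\mathbb E\Gamma_{ij}|\big\|_{L^p}\prec\Lambda/K. \tag{12}$$
For $U\in\{\Sigma,\Sigma^\top\}$, a derivative of $U\odot\Gamma$ is $O(1/K)$ times
$$W_k=\operatorname{Diag}(\Gamma e_k)\,U\operatorname{Diag}(\Gamma^\top e_k).$$
We have $W_kW_k^*\preceq\|U\|^2\max_{i,j}|\Gamma_{ij}|^2\operatorname{Diag}(|\Gamma_{\cdot k}|^2)$. These diagonal matrices have a bounded sum over $k$, and the same holds for $W_k^*W_k$. Therefore
$$\|U\odot(\Gamma-\mathbb E\Gamma)\|_{L^p}\prec\Lambda/K. \tag{13}$$

*Step 2. The mean.* Let $\psi,\psi_0$ be the Stein kernels of $R$. Apply (9) to $D(\bar z\psi)\Gamma$, and Gaussian integration by parts in $w$. By (10),
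$$\mathbb E[D(R)\Gamma]\approx\mathbb E[D(\bar z\psi)(\Sigma\odot\Gamma)D(zR_y)\Gamma]+\mathbb E[D(\psi_0R_w)(I\odot\Gamma)\Gamma].$$
The last term has norm $O(\Lambda/K)$. By (13), replacing $\Sigma\odot\Gamma$ by $Q=\Sigma\odot\mathbb E\Gamma$ costs $\prec\Lambda/K$.

The row vector $e_i^*ND(\bar z\psi)Q$ has mean zero, by the symmetry $x\mapsto-x$. Its derivatives at site $k$ are $O(1/K)N_{ik}e_k^*Q$, and $\operatorname{row}(Q)\prec\Lambda$. By Lemma 6, its $L^p$ norm is $\prec\Lambda/K$. Since $\Gamma=N+ND(R)\Gamma$, we obtain
$$\operatorname{row}(\mathbb E\Gamma-N)\prec\Lambda/K+n^{-1/2}. \tag{14}$$
Together with (12), this gives $\Lambda\prec\varepsilon+\Lambda/K$. As $K$ exceeds every power of $\log n$, we conclude that $\Lambda\prec\varepsilon$. Part 1 now follows from (6), (13), (14) and (A3).

*Step 3. Diagonal matrices.* If every derivative of $\Phi$ at site $k$ is a bounded multiple of $Ue_ke_k^*U'$, then
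$$\sigma(\Phi)\le C\big(\|U\|\operatorname{row}(U')+\operatorname{col}(U)\|U'\|\big). \tag{15}$$
Hence $\sigma(SD(\chi)S)\le C\varepsilon$. Lindeberg replacement gives $|\mathbb E\chi(y_i,w_i)-\langle\chi\rangle|\prec n^{-1/2}$. This proves part 2.

*Step 4. The signal directions.* The row $e_i^*\Gamma\Delta_2S$ has mean zero by symmetry. Its derivatives at site $k$ are
$$\Gamma_{ik}\big(O(1/K)\,e_k^*\Gamma\Delta_2S+O(1)\,e_k^*S\big).$$
Thus $\Lambda'=\|\operatorname{row}(\Gamma\Delta_2S)\|_{L^p}$ satisfies $\Lambda'\prec\Lambda'/K+\varepsilon$, and so $\Lambda'\prec\varepsilon$. The same holds for $\operatorname{col}(S\Delta_1\Gamma)$.

Put $X(\phi_2)=S\Delta_1\Gamma\Delta_2S$. Applying (15) to the three terms in its derivative gives $\|X-\mathbb EX\|_{L^p}\prec\varepsilon$.

To compute the mean, let $\chi=e^y\int_y^\infty\phi_2(t,w)e^{-t}dt$. Then $\chi-\chi_y=\phi_2$ and $\langle\chi\rangle=\langle y\phi_2\rangle$. The second formula in (9), applied to $\Delta_1\Gamma D(\chi)$, gives
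$$\mathbb E[\Delta_1\Gamma\Delta_2]\approx\mathbb E\Big[\big(D((y\phi_1)_y)+\Delta_1\Gamma D(zR_y)\big)(\Sigma^\top\odot\Gamma)D(\chi)\Big].$$
Multiply by $S$ on both sides, and use parts 1 and 2 with $\langle(y\phi_1)_y\rangle=\langle y\phi_1\rangle$. Up to an error $\prec\varepsilon$,
$$\mathbb EX(\phi_2)=\langle y\phi_2\rangle\big(\langle y\phi_1\rangle S^3+\mathbb EX(R_y)\,S\big).$$
Take $\phi_2=R_y$, so that $\langle y\phi_2\rangle=\kappa=O(1/K)$, and solve for $\mathbb EX(R_y)$. Substituting back proves part 3. ∎

### 5.3 Passing to the real axis

Let $q$ be a polynomial bounded by $n^{o(1)}$ on $|\zeta|=K$, and put $P_q=Aq(M)A^*$. Write $\oint$ for $(2\pi i)^{-1}$ times the contour integral in $\zeta$. Cauchy's formula, (7) and Proposition 7 show that, w.o.p. and up to errors of norm at most $n^{-c/2}$,
$$\Sigma\odot P_q=\oint q\,D(r),\qquad \Sigma^\top\odot P_q=\oint q\,\big(D(r)+g^{-1}D(r)SD(r)\big), \tag{16}$$
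$$S\Delta_1P_q\Delta_2S=\oint q\,\mathcal X, \tag{17}$$
where
$$\mathcal X(\zeta)=\langle y\phi_1\phi_2r\rangle S^2+g^{-1}\langle y\phi_1r\rangle\langle y\phi_2r\rangle S^3(I-\kappa S)^{-1}.$$
By Lemma 5, the contour may be moved to any fixed contour around $J$ in (16), and around $J\cup\{E_*\}$ in (17).

Take the normalized trace in (16). Part 2 of Proposition 7, tested on $e$, replaces $m^{-1}\sum_i r_i$ by $g=G_\mu$. For fixed $q$, this gives
$$n^{-1}\operatorname{tr}q(M)=m^{-1}\operatorname{tr}P_q=\int q\,d\mu+o(1).$$
The bulk law follows.

**Lemma 8.** *Fix $E_+<b<E_0$, and put*
$$\Pi=A\mathbf 1_{M>b}A^*,\qquad \mathcal G^\circ(E)=A\mathbf 1_{M\le b}(E-M)^{-1}A^*.$$
*For some $c'>0$, w.o.p. $\max_i\Pi_{ii}\le e^{-c'\sqrt{\log n}}$. With $r,g$ evaluated at $E_0$,*
$$\Sigma\odot\mathcal G^\circ(E_0)=D(r)+o(1),\qquad \Sigma^\top\odot\mathcal G^\circ(E_0)=D(r)+g^{-1}D(r)SD(r)+o(1).$$

*Proof.* Take $q(t)=((t-E_-)/(b-E_-))^k$ with $k=\lfloor\sqrt{\log n}\rfloor$. This polynomial is $n^{o(1)}$ on the large circle, and $\Pi\preceq P_q$. On a circle centered at $E_-$ that crosses the real axis between $E_+$ and $b$, it is exponentially small in $k$. The diagonal of (16) gives the first claim.

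Next, choose a fixed polynomial $q$ within $\eta$ of $(E_0-t)^{-1}$ on the disc $|t-E_-|\le b-E_-$. The difference $\mathcal G^\circ(E_0)-P_q$ is the sum of a matrix of norm at most $\delta\eta$ and a matrix whose rows have norm at most $C_q\max_i\Pi_{ii}^{1/2}$. By (6), its Hadamard products with $\Sigma$ and $\Sigma^\top$ have norm at most $\delta\eta+o(1)$.

Use the boundary of this disc in (16). Replacing $q$ by $(E_0-\zeta)^{-1}$ costs $O(\eta)$. The other factors in the integrands are analytic outside $J$ and vanish at infinity, so the integrals then equal their values at $E_0$. Let $\eta\to0$. ∎

## 6. Outlier eigenvalues and eigenvector overlaps

### 6.1 A counting identity

Fix $E_0>E_+$, and evaluate $r,g,Z'$ at $\omega_0=\omega(E_0)$. Let $\psi,\psi_0$ be the Stein kernels of the centered function
$$\phi=r^2-\frac{\langle r^2\rangle}{g}\,r,$$
and put
$$B=g^{-1}D(zT_yr)\,S\,D(\bar z\psi/r).$$
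Choose a smooth $h:\mathbb R\to[0,1]$ that vanishes within distance $\gamma/2$ of $E_0$ and equals $1$ beyond distance $\gamma$. Define
$$f=e^{-ph},\qquad P=Af(M)A^*,\qquad \mathsf n=\operatorname{tr}f(M).$$
A term is *negligible* if it is $O(n^{-k})$ for every $k$.

**Proposition 9.** *There is $C=C(E_0)$ such that, for each small fixed $\gamma$ and all large $n$,*
$$\big|Z'\,\mathbb E\mathsf n-\mathbb E\operatorname{tr}(BP)\big|\le C\gamma\,\mathbb E\mathsf n+\text{negligible}.$$

*Proof.* Put $H_i=r_i^{-2}P_{ii}$. We compute $\mathbb E\sum_i\phi_iH_i$ in two ways, suppressing negligible terms.

*Step 1. Direct computation.* We have $\sum_iP_{ii}=\delta\mathsf n$ and $\sum_iT_iP_{ii}=\operatorname{tr}(Mf(M))$. Since $\delta\omega_0-E_0=(\delta-1)/g$, (4) gives
$$\sum_i\phi_iH_i=\operatorname{tr}\Big[\Big(\delta-\frac{\langle r^2\rangle}{g}(\delta\omega_0-M)\Big)f(M)\Big]=(Z'+O(\gamma))\mathsf n. \tag{18}$$

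*Step 2. Integration by parts.* Let $W=-ph(M)$. The Fourier representation of $h-1$ gives $\|\nabla_{x_j}^kW\|\prec n^{-k/2}$ for $k=1,2$. Duhamel's formula and Hölder's inequality give the trace norm bounds
$$\|\partial e^W\|_1\le\|\partial W\|\operatorname{tr}e^W,\qquad \|\partial^2e^W\|_1\le(\|\partial W\|^2+\|\partial^2W\|)\operatorname{tr}e^W.$$
Moreover, moving $x_j$ within its disc changes $\mathsf n=\operatorname{tr}e^W$ by at most a factor $2$. Hence the second $x_j$-derivatives of $\sum_iA_{ij}\bar z_i\psi_iH_i$ are $\prec n^{-3/2}\mathsf n$ throughout that disc.

Apply (8) to this function and sum over $j$. By (10), up to an error $\prec n^{-1/2}\mathbb E\mathsf n$,
$$\mathbb E\sum_i\phi_iH_i=\mathbb E\sum_{i,l}\bar z_i\psi_i\Sigma_{il}\,\partial_{\bar z_l}H_i+\mathbb E\sum_i\psi_0(w_i)\,\partial_{w_i}H_i. \tag{19}$$

Let $(E_\alpha,v_\alpha)$ be orthonormal eigenpairs of $M$, and put $a_\alpha=Av_\alpha$. With $f^{[1]}$ denoting the divided difference,
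$$\Theta_{il}:=\frac{\partial P_{ii}}{\partial T_l}=\sum_{\alpha,\beta}f^{[1]}(E_\alpha,E_\beta)\,a_{\alpha i}\bar a_{\alpha l}a_{\beta l}\bar a_{\beta i}.$$
Define
$$\mathcal B(U;u,u')=\sum_{i,l}u_iU_{il}u'_l\big(\Theta_{il}-2\cdot\mathbf 1_{i=l}\,r_iP_{ii}\big).$$
By the chain rule, the right side of (19) is the expectation of
$$\mathcal B(\Sigma;\bar z\psi r^{-2},zT_y)+\mathcal B(I;\psi_0r^{-2},T_w). \tag{20}$$
All four weight functions are bounded.

*Step 3. Splitting the spectrum.* Put $b=(E_++E_0)/2$, and take $\gamma<(E_0-b)/2$. Pairs with $E_\alpha,E_\beta\le b$ contribute nothing to $\Theta$, since $f$ is constant there.

For pairs with $E_\alpha,E_\beta>b$, use $|f^{[1]}(E_\alpha,E_\beta)|\le C_\gamma p\,(f(E_\alpha)+f(E_\beta))$. Their contribution to $\mathcal B$ is at most
$$C_\gamma p\|U\|\sum_{E_\alpha,E_\beta>b}f(E_\alpha)\sum_i|a_{\alpha i}|^2|a_{\beta i}|^2\le C_\gamma p\|U\|\sum_iP_{ii}\Pi_{ii}.$$
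By Lemma 8, this is $o(1)\mathsf n$.

For the mixed pairs, sum over the eigenvalue below $b$. The result is
$$\sum_{|E_\alpha-E_0|\le\gamma}f(E_\alpha)\,a_\alpha^*\Big[D(u)\big(U\odot\mathcal G^\circ(E_\alpha)\big)D(u')+D(u')\big(U^\top\odot\mathcal G^\circ(E_\alpha)\big)D(u)\Big]a_\alpha.$$
By (6), replacing $\mathcal G^\circ(E_\alpha)$ by $\mathcal G^\circ=\mathcal G^\circ(E_0)$ costs at most $C\gamma\mathsf n$, with $C$ independent of $\gamma$. Up to this error,
$$\mathcal B=\operatorname{tr}\big[D(u)(U\odot\mathcal G^\circ-D(r))D(u')P\big]+\operatorname{tr}\big[D(u')(U^\top\odot\mathcal G^\circ-D(r))D(u)P\big].$$

Now apply Lemma 8. For $U=I$, both traces are $o(1)\mathsf n$. For $U=\Sigma$, the first is $o(1)\mathsf n$ and the second is $\operatorname{tr}(BP)+o(1)\mathsf n$. All quantities are polynomially bounded, so the exceptional events contribute negligibly. Comparing (18) with (20) finishes the proof. ∎

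### 6.2 Locating the outliers

Suppose $E_0\ne E_*$. Choose disjoint closed discs, with real centers, around $J$, $E_*$ and $[E_0-\gamma,E_0+\gamma]$. By Runge's theorem, for each $\eta>0$ there is a real polynomial $q$ with $|q|\le\eta$ on the first two discs and $|q|\ge1$ on the third.

Apply (17) to $q^2$, with $\phi_1=\phi_2=T_yr$ and $r$ evaluated at $E_0$. Then $\Delta_1=\Delta_2^*$. W.o.p., every eigenvalue with $|E_\alpha-E_0|\le\gamma$ satisfies
$$\|S\Delta_2^*a_\alpha\|^2\le\|S\Delta_2^*P_{q^2}\Delta_2S\|\le C\eta^2.$$
Thus $|a_\alpha^*Ba_\alpha|\le C\eta$, and $|\operatorname{tr}(BP)|\le C\eta\,\mathsf n$ up to a negligible term.

Since $Z'(\omega_0)>0$, Proposition 9 with small $\gamma$ and $\eta$ shows that $\mathbb E\mathsf n$ is negligible. So w.o.p. no eigenvalue lies within $\gamma/2$ of $E_0$. By compactness and the bound on $\|M\|$, for every $\eta>0$,
$$\operatorname{spec}(M)\subset[E_-,E_++\eta]\cup[E_*-\eta,E_*+\eta]\quad\text{w.o.p.} \tag{21}$$

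### 6.3 Multiplicity and overlap

Suppose $F_+<0$ and take $E_0=E_*$. By (21), w.o.p. $f(M)$ differs negligibly from the spectral projection $\Pi_*$ onto the eigenvalues near $E_*$. Its rank $k$ is w.o.p. the same for any two small values of $\gamma$.

Runge's theorem and (21) let us approximate $\Pi_*$ by polynomials in (17). We have $1-\kappa(\delta-1)=g_1F$, and $(\delta-1)/g=\delta/g_1$ at $\omega_*$. Taking the residue at $E_*$ gives
$$S\Delta_1P\Delta_2S=(\delta-1)^2\,\mathsf c(\phi_1,\phi_2)\,ee^*+o(1),\qquad \mathsf c(\phi_1,\phi_2)=\frac{\delta\rho\,\langle y\phi_1r\rangle\langle y\phi_2r\rangle}{g_1^2}. \tag{22}$$

With $\phi_1=\phi_2=T_yr$, this shows that $(I-ee^*)S\Delta_2^*a_\alpha=o(1)$, uniformly over the $k$ eigenvectors. Only the component of $S$ along $e$ therefore contributes to $\operatorname{tr}(BP)$, and
$$\operatorname{tr}(BP)=\frac{\delta-1}{g}\,\mathsf c(\psi/r,T_yr)+o(1)(1+k).$$
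At $\omega_*$, (10) and integration by parts give
$$\langle y\psi\rangle=\langle yr^2\rangle-\frac{g_1\langle r^2\rangle}{g}=\frac{g_1^2F'}{\delta},\qquad \langle yT_yr^2\rangle=\langle yr_y\rangle=g_1-g=\frac g{\delta-1}.$$
Consequently $\operatorname{tr}(BP)=Z'+o(1)(1+k)$. In particular, $k\ge1$ w.o.p. Proposition 9 gives $\mathbb Ek\le1+O(\gamma)$ for large $n$. Since $\gamma$ is arbitrary, $\mathbb P(k=1)\to1$. Together with (21) and the bulk law, this proves the eigenvalue statements of Theorem 1 for smooth $T$.

For the overlap, note that $x=A^*z/\delta$. Hence, for any matrix $U$,
$$n^{-1}x^*Ux=\delta^{-1}e^*D(\bar z)AUA^*D(z)e.$$
Let $\chi(y)$ be a smooth cutoff. Since $\|z\|^2=m$, part 2 of Proposition 7 gives $m^{-1}\|z(1-\chi)\|^2\to\langle y(1-\chi)^2\rangle$. We may therefore take $\phi_1=\phi_2=\chi$ in (22) and let $\chi\uparrow1$. This yields $x^*\Pi_*x/n\to\rho$.

In either phase, the same argument applies to $U=(Z(\omega)-M)^{-1}$ whenever $\omega>\omega_+$ and $F(\omega)>0$. By (17) and (21),
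$$\frac1n\,x^*(Z(\omega)-M)^{-1}x\ \to\ \frac1\delta\Big(g_1+\frac{(\delta-1)g_1}{gF}\Big)=\frac1{F(\omega)}. \tag{23}$$

### 6.4 Proof of Theorem 1

Let $T$ satisfy (A4). Its upper and lower semicontinuous envelopes agree with it almost everywhere. Hence there are sequences of smooth functions, constant outside compact sets, that converge boundedly to $T$ almost everywhere and satisfy
$$T^-\le T\le T^+\le\tau.$$
Superscripts $\pm$ denote the associated objects. We have $M^-\preceq M\preceq M^+$. The functions $Z^\pm,F^\pm$ and their derivatives converge locally uniformly on $(\tau,\infty)$. Below, $n\to\infty$ is taken before $T^\pm\to T$.

The free cumulants of $\mu^\pm$ converge to those of $\mu$, so the ordering gives the bulk law. In particular, $\lambda_2(M)\ge E_+-\eta$ with probability tending to one. Conversely, $\lambda_2(M^+)$ converges to a number at most $Z^+(\omega)$, for every $\omega>\tau$. Hence $\lambda_2(M)\to E_+$.

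Suppose $F_+\ge0$, and fix $\omega>\omega_+$. For close approximations, $(Z^+)'(\omega)>0$ and $F^+(\omega)>0$. Thus the limit of $\lambda_1(M^+)$ is below $E=Z^+(\omega)$. Letting $\omega\downarrow\omega_+$ shows that $\lambda_1(M)\to E_+$. By Cauchy–Schwarz and (23),
$$\frac{|x^*v|^2}{n}\le(E-\lambda_1(M))\,\frac{x^*(E-M^+)^{-1}x}{n}\ \to\ \frac{Z^+(\omega)-E_+}{F^+(\omega)}.$$
If $F_+>0$, the right side tends to zero as $T^+\to T$ and then $\omega\downarrow\omega_+$.

Suppose $F_+<0$. Then $E_*^\pm\to E_*$ and $\rho^\pm\to\rho$, so $\lambda_1(M)\to E_*$. Since $v^*M^+v\ge\lambda_1(M^-)$, the top eigenvector $v^+$ of $M^+$ satisfies
$$1-|v^*v^+|^2\le\frac{\lambda_1(M^+)-\lambda_1(M^-)}{\lambda_1(M^+)-\lambda_2(M^+)}.$$
The right side vanishes in the iterated limit. Hence $|x^*v|^2/n\to\rho$. ∎

## 7. The self-consistent equation at the point 1

*Proof of Theorem 2.* Let $T$ be a function of $Y$ with $F_+<0$. At $\omega_*$,
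$$\frac1{\delta-1}=\langle yR\rangle=\langle(V-1)R\rangle.$$
By (4), the inequality $Z'(\omega_*)>0$ says that $\langle R^2\rangle<1/(\delta-1)$. Cauchy–Schwarz now gives $\mathsf{SNR}>1$. This proves the first claim.

Take $T=1-1/V$. Then $\tau\le1$ and $r=V/(1+(\omega-1)V)$. Since $g_1=\langle Vr\rangle$, we have $(\omega-1)g_1=1-g$. This gives the factorization
$$Z(\omega)-1=(1-g(\omega))\,F(\omega), \tag{24}$$
which plays the role of the null vector identity in [YSL26]. At the trivial solution $\omega=1$, with right limits if $\tau=1$,
$$Z(1)=1,\qquad Z'(1)=1-\mathsf{SNR},\qquad F(1)=\frac{1-\mathsf{SNR}}{\langle V^2\rangle}.$$

If $\mathsf{SNR}>1$, then $\omega_+>1$ and $E_+<1$. As $g<1$ on $(1,\infty)$, (24) gives $F_+<0$ and $E_*=1$. Differentiating (24) at $\omega_*$ gives $\rho=1-g(\omega_*)$. The equation $Z(\omega_*)=1$ then reads
$$\omega_*-1=\Big(1-\frac1\delta\Big)\frac{\rho}{1-\rho}.$$
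Substituting into $g=1-\rho$ yields (5). The left side of (5) is strictly convex in $\rho$ and equals $1$ at zero, so the positive solution is unique.

If $\mathsf{SNR}<1$, then $\omega_+\le1$. When $\omega_+=1$, we have $F_+=F(1)>0$. When $\omega_+<1$, (24) gives $F_+=(1-E_+)/(g(\omega_+)-1)>0$, provided $g(\omega_+)$ is finite. If it were infinite, then $\omega_+=\tau$ and
$$Z'(\tau+)=\delta-\frac{\delta-1}{\nu(\{\tau\})}<0,$$
contradicting minimality. Theorem 1 completes the proof. ∎

*Proof of Corollary 4.* For noiseless intensities, $V=y$ and $\mathsf{SNR}=L-1$. This gives the claim for $L=2$.

For $Y=\mathbf 1\{y>1\}$, the variable $V$ equals $2$ with probability $1/\mathrm e$ and $(\mathrm e-2)/(\mathrm e-1)$ otherwise. Hence $\mathsf{SNR}=(L-1)/(\mathrm e-1)>1$ for $L\ge3$. The function $1-1/V$ is increasing and affine in $Y$. Since $A^*A=LI$, the two preprocessings have the same top eigenvector. ∎

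## 8. Discussion

The sensing matrix enters the proof through its flatness, its coherence and two Hadamard products. Coded diffraction and partial Fourier matrices share the top eigenvalue $\delta-1$ of $S$, and this accounts for their common threshold.

The results have four limits. The overlap at $F_+=0$ is not determined. The preprocessing must be bounded, which excludes the exact noiseless choice $1-1/y$. The masks have continuous uniform phases. Finally, the negative statements concern the estimators (3) and are not information-theoretic lower bounds.

## Appendix A. Proof of Proposition 3

In both models, $A$ has the same law as $AD_0$, where $D_0$ is an independent diagonal matrix of uniform phases. The problems $(AD_0,x)$ and $(A,D_0x)$ have the same eigenvalues and overlaps. Conditionally on $A$, the second satisfies (A1) and (A2). It remains to show that (A3) holds w.o.p. with $c=1/4$.

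On an abelian group of order $d$, write $\mathcal C(a)=\mathcal F\operatorname{Diag}(a)\mathcal F^*$. The matrices $\mathcal C(a)\odot\mathcal C(b)$ and $\mathcal C(a)\odot\mathcal C(b)^\top$ are diagonalized by $\mathcal F$. Their eigenvalues, indexed by $t$, are respectively
$$\frac1d\sum_ja_jb_{t-j}\qquad\text{and}\qquad\frac1d\sum_ja_jb_{j-t}. \tag{25}$$

**Coded diffraction.** The diagonal blocks of $N$ vanish. For $l\ne l'$, the diagonal $u$ of $D_lD_{l'}^*$ consists of independent uniform phases. The corresponding blocks of $N$, $\Sigma$ and $\Sigma^\top$ are $\mathcal C(u)$, $\mathcal C(us)$ and $\mathcal C(\bar us)^\top$.

The entries of $\mathcal C(u)$ have mean zero. So do the resulting sums (25), except the second sum at $t=0$, which equals $1$. Changing one $u_j$ changes each quantity by $\prec n^{-1}$. By the bounded differences inequality, w.o.p. all are within $n^{-1/3}$ of their means. The same argument applies with $s\equiv1$.

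Thus $\max|N_{ij}|$ and $\|N\odot\Sigma\|$ are $O(n^{-1/3})$. Both $N\odot\Sigma^\top$ and $S$ are within $O(n^{-1/3})$ of
$$(\mathbf 1_L\mathbf 1_L^\top-I_L)\otimes n^{-1}\mathbf 1_n\mathbf 1_n^\top.$$
This matrix has exactly one positive eigenvalue, so (A3) follows.

**Partial Fourier matrices.** Let $\Omega$ be the set of sampled columns, and let $\tilde s$ place the values $s_j$ on them. Then $AA^*=\mathcal C(\delta\mathbf 1_\Omega)$ and $\Sigma=\mathcal C(\delta\tilde s)$.

The off-diagonal entries of $AA^*$ have mean zero. The sums (25) have mean $1+O(1/n)$, except the second sum at $t=0$, which equals $\delta$. Here we use that $2j=t$ has at most two solutions in a cyclic group.

Generate the sample from a uniform permutation. A transposition changes each quantity by $\prec n^{-1}$, so the bounded differences inequality for permutations again gives deviations at most $n^{-1/3}$ w.o.p. After subtracting $I$, we find that $\|N\odot\Sigma\|=O(n^{-1/3})$, and that $N\odot\Sigma^\top$ and $S$ are within $O(n^{-1/3})$ of $(\delta-1)ee^*$. This proves (A3). ∎
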